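\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[New growth rates for shattering families]{Ordered matchings and new growth rates for shattering families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_k(n,t)$ be the least number of permutations of $[n]$ which induce at least $t$ different orders on every $k$-element subset. Gir\~ao, Michel, and Tamitegama, refining a question of F\"uredi, asked whether for fixed $k$ and $t$ the order of magnitude of $f_k(n,t)$ is always one of $1$, $\log\log n$, $\sqrt{\log n}$, and $\log n$. We show that it is not: for $41\le t\le48$ we have $f_{10}(n,t)=\Theta(\sqrt{\log n\log\log n})$.

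We also show that F\"uredi's general mixing problem has \emph{infinitely many} growth rates, among them $(\log n)^{1-2^{-j}}$ for every $j\ge1$. Both lower bounds come from an Erd\H os-Szekeres type result for a matching whose vertices are ordered in many ways at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutations, shattering, and mixing}
By a \emph{permutation} of a finite set we mean a linear order on it. A permutation of $[n]=\{1,\dots,n\}$ induces a permutation of each subset $X\subset[n]$. A family $\cP$ of permutations of $[n]$ is said to \emph{$t$-shatter} $X$ if its members induce at least $t$ different permutations of $X$. For instance, the family $\{1234,\,2143,\,4321\}$ induces $123$, $213$, and $321$ on $\{1,2,3\}$, so it $3$-shatters this set. For $1\le t\le k!$, let $f_k(n,t)$ be the smallest size of a family which $t$-shatters all $k$-element subsets of $[n]$.

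F\"uredi \cite{F} considered a more general requirement. Let $\cS$ be a family of sets of permutations of $[k]$ which is \emph{monotone}, that is, closed under taking supersets. A family $\cP$ is \emph{$\cS$-mixing} if, for every $k$-element set $X\subset[n]$, the set of permutations induced on $X$ belongs to $\cS$ (after $X$ is identified with $[k]$). We write $f_{\cS}(n)$ for the smallest size of an $\cS$-mixing family. We will only need monotone families $\cS$ which are invariant under relabeling the elements of $[k]$, contain the set of all permutations, and do not contain the empty set. We call them \emph{$k$-properties}. Having at least $t$ elements is a $k$-property, so $f_k(n,t)$ is a special case of $f_{\cS}(n)$.

Throughout, logarithms are to base $2$, the number $n$ tends to infinity, and hidden constants may depend on fixed parameters such as $k$, $t$, and $\cS$.

\subsection{The four known regimes}
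The subject goes back to Spencer, who settled the case of complete shattering.

\begin{theorem}[\cite{S}]\label{thm:spencer}
For every $k\ge3$, we have $f_k(n,k!)=\Theta(\log n)$.
\end{theorem}

An argument of Hajnal and Spencer from the same paper yields $f_k(n,t)=\Theta(\log\log n)$ for $3\le t\le k$ (see \cite{JW}). In 1996 F\"uredi \cite{F} asked whether $f_{\cS}(n)$ is always of order $1$, $\log\log n$, or $\log n$. Johnson and Wickes \cite{JW} confirmed this for $f_3(n,t)$ and posed the same question for all functions $f_k(n,t)$ (see also \cite{Leader}). Gir\~ao, Michel, and Tamitegama then discovered a fourth regime.

\begin{theorem}[\cite{GMT}]\label{thm:GMT}
Let $k\ge4$ and $h=\lceil\log k\rceil$. Then
\[
f_k(n,t)=\begin{cases}
t&\text{for } t\le2,\\
\Theta(\log\log n)&\text{for } 3\le t\le 2^h,\\
\Theta(\sqrt{\log n})&\text{for } 2^h<t\le\min\{2k,2^h+4\},\\
\Theta(\log n)&\text{for } 2^{k-1}<t\le k!.
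\end{cases}
\]
\end{theorem}

This covers all values of $t$ when $k=4$, and the authors asked whether the list of regimes was now complete.

\begin{question}[\cite{GMT}]\label{q:GMT}
Is $f_k(n,t)$, for all $k$ and $t$, of one of the orders $1$, $\log\log n$, $\sqrt{\log n}$, and $\log n$?
\end{question}

\subsection{A fifth regime and the main result}
We answer Question \ref{q:GMT} in the negative, and we determine the new order of magnitude exactly.

\begin{theorem}\label{thm:main}
For every $41\le t\le48$,
\[
f_{10}(n,t)=\Theta\Big(\sqrt{\log n\,\log\log n}\Big).
\]
\end{theorem}

The lower bound is the case $r=2$, $s=5$ of the next theorem.

\begin{theorem}\label{thm:lower}
Let $r\ge2$, $s\ge3$, and $k\le rs$. If $2^{r+s-2}+2^r(3^{r-1}-1)<t\le k!$, then
\[
f_k(n,t)=\Omega\Big(\sqrt{\log n\,\log\log n}\Big).
\]
\end{theorem}

\noindent Taking $r=s=\lceil\sqrt k\rceil$ for $k\ge5$, we see that the regime $\sqrt{\log n}$ ends before $t$ reaches $6^{\lceil\sqrt k\rceil}$. Theorem \ref{thm:GMT} left open the possibility that it extends up to $t=2^{k-1}$.

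The number $3^{r-1}$ comes from the work of Dudek, Grytczuk, and Ruci\'nski \cite{DGR} on ordered $r$-uniform matchings. They classify pairs of edges by the way in which they intertwine, pass to a sub-matching in which all pairs behave alike, and show that such a sub-matching has only $3^{r-1}$ possible shapes. We apply this idea to a matching ordered by all permutations of the given family simultaneously. The lower bounds in \cite{GMT} are built from sets which lie one after another in \emph{every} permutation. In contrast, we let the edges intertwine in a few exceptional permutations, and we make the matching homogeneous in each of these. For a family of size $m$ there will be $O(m^2/\log n)$ exceptional permutations, and we can afford about $\log\log n$ of them. This explains the order of magnitude in Theorem~\ref{thm:main}.

\subsection{Infinitely many regimes}
In F\"uredi's setting the same method can be iterated. It turns any growth rate into roughly its geometric mean with $\log n$.

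\begin{theorem}\label{thm:transfer}
For every $k$-property $\cS$ there are a $(2k+2)$-property $\cS'$ and constants $c,C>0$ such that, for large $n$,
\[
c\min\left\{\sqrt{f_{\cS}(\lceil n^{1/8}\rceil)\log n},\ \frac{\log n}{\log\log n}\right\}\le f_{\cS'}(n)\le C\sqrt{f_{\cS}(n)\log n}.
\]
\end{theorem}

Consequently, no finite list of regimes gives a positive answer to F\"uredi's question.

\begin{cor}\label{cor:infinite}
For every $j\ge0$, each of the functions
\[
(\log n)^{1-2^{-j}}\qquad\text{and}\qquad(\log n)^{1-2^{-j}}(\log\log n)^{2^{-j}}
\]
is the order of magnitude of $f_{\cS}(n)$ for some $k$ and some $k$-property $\cS$.
\end{cor}

\begin{proof}
For $j=0$ use Theorem \ref{thm:GMT} with $k=4$ and $t\in\{1,3\}$. Suppose that $f_{\cS}=\Theta(\varphi)$, where $\varphi$ is one of the two functions with index $j$. We have $\varphi(\lceil n^{1/8}\rceil)=\Theta(\varphi(n))$ and $\sqrt{\varphi(n)\log n}=o(\log n/\log\log n)$. So, by Theorem \ref{thm:transfer}, $f_{\cS'}(n)$ is of order $\sqrt{\varphi(n)\log n}$, which is the corresponding function with index $j+1$.
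\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $\pi_1,\dots,\pi_m$ are permutations of $[n]$, not necessarily distinct, and $r\ge2$. The main step is Proposition \ref{prop:key}, which will be used again in Section \ref{sec:transfer}.

\subsection{Words, patterns, and combs}
A \emph{matching} is a family of pairwise disjoint $r$-element sets, called \emph{edges}. Given two edges $e$ and $e'$, list the vertices of $e\cup e'$ according to $\pi_i$ and write $A$ for each vertex of $e$ and $B$ for each vertex of $e'$. Denote the resulting word by $w_i(e,e')$. There are fewer than $4^r$ such words. Following \cite{DGR}, a word considered up to the exchange of its two letters is a \emph{pattern}, and the pattern $A^rB^r$ is the \emph{alignment}. An ordered matching in which every two edges form the same pattern $P$ is a \emph{$P$-clique}. The patterns which admit arbitrarily large cliques are called \emph{collectable}. We need the following two facts about them.

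\begin{lemma}[{\cite[Proposition 2.1 and Corollary 2.2]{DGR}}]\label{lem:DGR}
If there is a $P$-clique with three edges, then $P$ is collectable. There are exactly $3^{r-1}$ collectable patterns.
\end{lemma}

The \emph{$i$-span} of a nonempty set is the smallest interval of $\pi_i$ containing it. Thus two edges form an alignment in $\pi_i$ if and only if their $i$-spans are disjoint.

An $r$-tuple $(x_1,\dots,x_r)$ of distinct vertices is a \emph{comb} if, for every $i\in[m]$ and $j<r$, the vertex $x_j$ either precedes all of $x_{j+1},\dots,x_r$ in $\pi_i$ or follows all of them. The list of these $(r-1)m$ outcomes is the \emph{type} of the comb. Every set of $2^{rm}$ vertices contains a comb. Indeed, choose $x_1$ arbitrarily, split the other vertices into at most $2^m$ classes according to how they compare with $x_1$, and continue inside a largest class, which has at least $2^{(r-1)m}$ elements.

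\subsection{Cells}
Fix integers $L$, $q$, and $Q$ such that
\begin{equation}\label{eq:param}
1\le L\le m,\qquad q=r4^rm,\qquad Q\ge(2^{r+6}m)^2,\qquad n\ge(2^rq^LQ)^m.
\end{equation}
We take a set of exactly $(2^rq^LQ)^m$ vertices, called the \emph{$0$-cell}, and cut it repeatedly, in the manner of Bentley's $k$-d trees \cite{B}. There are $L+1$ rounds of $m$ steps each. In step $i$ of each of the first $L$ rounds, every current part is listed according to $\pi_i$ and cut into $q$ consecutive pieces of equal size. The last round is the same, with $Q$ in place of $q$. The parts present after round $\ell$ are the \emph{$\ell$-cells}.

Each $(L+1)$-cell has $2^{rm}$ vertices, and we select one comb from it. These combs form a matching $H$. For $0\le\ell\le L$, each $\ell$-cell contains exactly
\[
N_\ell:=q^{(L-\ell)m}Q^m
\]
edges of $H$. All we need to know about cells is contained in the next lemma.

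\begin{lemma}\label{lem:cells}
Let $C$ be an $\ell$-cell, let $I\subset[m]$, and for each $i\in I$ let $Z_i$ be a set of at most $z$ vertices. Among the $(\ell+1)$-cells inside $C$, the fraction of those whose $i$-span meets $Z_i$ for all $i\in I$ is at most $(z/q)^{|I|}$ if $\ell<L$, and at most $(z/Q)^{|I|}$ if $\ell=L$.
\end{lemma}

\begin{proof}
A uniformly random $(\ell+1)$-cell inside $C$ is obtained by choosing a random piece in each of the $m$ steps. Whatever the earlier choices were, the pieces available in step $i$ have pairwise disjoint $i$-spans, so at most $z$ of these spans meet $Z_i$. The $i$-span of the final cell is contained in that of the piece chosen in step $i$. It remains to multiply the conditional probabilities.
\end{proof}

Making one edge form the same words with all remaining edges would, by the pigeonhole principle alone, cost a factor exponential in $m$. The first $L$ rounds reduce this loss to a constant factor, measured relative to the size of the current cell.

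\begin{lemma}\label{lem:classes}
Let $e\in H$, let $0\le\ell<L$, and let $M\subset H\setminus\{e\}$ be contained in an $\ell$-cell. Then there is $M^+\subset M$, contained in an $(\ell+1)$-cell, such that $|M^+|\ge|M|/(4q^m)$ and, for each $i\in[m]$, the word $w_i(e,e')$ is the same for all $e'\in M^+$.
\end{lemma}

\begin{proof}
Classify the edges $e'\in M$ by their $(\ell+1)$-cell and by the $m$ words $w_i(e,e')$. For an $(\ell+1)$-cell $C'$ inside the given $\ell$-cell, let $J(C')$ be the set of those $i$ for which the $i$-span of $C'$ meets $e$. If $i\notin J(C')$, then all edges inside $C'$ form the same word with $e$ in $\pi_i$. Hence, by Lemma \ref{lem:cells}, the number of classes is at most
\[
\sum_{C'}4^{r|J(C')|}\le\sum_{I\subset[m]}4^{r|I|}\,\big|\{C':I\subset J(C')\}\big|\le q^m\Big(1+\frac{r4^r}{q}\Big)^m=q^m\Big(1+\frac1m\Big)^m<4q^m.
\]
Take a largest class.
\end{proof}

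\subsection{Pierced and spread matchings}
A nonempty matching $M$ is \emph{pierced} in $\pi_i$ if some vertex lies in the $i$-spans of all its edges. It is \emph{spread} in $\pi_i$ if every vertex lies in the $i$-spans of at most $|M|/(8m)$ of its edges. Let $E(M)$ be the set of those $i$ for which $M$ is pierced in $\pi_i$. Note that $E(M')\supset E(M)$ whenever $\emptyset\ne M'\subset M$.

The last round of cutting ensures that a matching pierced in many permutations is small. Namely, if $\emptyset\neq M\subset H$ is contained in an $\ell$-cell, where $\ell\le L$, then Lemma \ref{lem:cells} with $z=1$, applied to each $L$-cell inside that cell, gives
\begin{equation}\label{eq:pierced}
|M|\le N_\ell\,Q^{-|E(M)|}.
\end{equation}

The proof of the following lemma begins with the familiar passage to a spread subfamily, as used, for example, in \cite{ALWZ}.

\begin{lemma}\label{lem:spread}
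Every nonempty matching $M$ has a sub-matching $M'$ and an edge $e\in M'$ such that
\begin{itemize}
\item[(i)] $|M'|\,(8m)^{|E(M')|}\ge|M|\,(8m)^{|E(M)|}$;
\item[(ii)] at least $\frac34|M'|-1$ edges of $M'\setminus\{e\}$ form an alignment with $e$ in every $\pi_i$ with $i\notin E(M')$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a nonempty $M'\subset M$ which maximizes the left-hand side of (i). Then $M'$ is spread in every $\pi_i$ with $i\notin E(M')$. Otherwise, more than $|M'|/(8m)$ of its edges would form a matching pierced in $\pi_i$, contrary to maximality.

If two intervals intersect, then the first vertex of one of them lies in the other. Thus, for each $i\notin E(M')$, at most $2|M'|^2/(8m)$ ordered pairs of edges of $M'$ have intersecting $i$-spans. Summing over $i$, we get at most $|M'|^2/4$ pairs. Some edge $e$ is the first member of at most $|M'|/4$ of them, and this edge satisfies (ii).
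\end{proof}

\subsection{An Erd\H os-Szekeres type result for many orders}
We now apply Lemmas \ref{lem:spread} and \ref{lem:classes} alternately.

\begin{prop}\label{prop:key}
Assume \eqref{eq:param}. Then there are distinct edges $e_1,\dots,e_L\in H$, a set $M^*$ of at least $Q^{m/2}$ other edges of $H$, and a set $E\subset[m]$ with
\[
|E|\le\frac{2(r+3)m}{\log Q},
\]
such that
\begin{itemize}
\item[(a)] all these edges are combs of the same type;
\item[(b)] for all $\ell\in[L]$ and $i\in[m]$, the word $w_i(e_\ell,e)$ is the same for all $e\in\{e_{\ell+1},\dots,e_L\}\cup M^*$;
\item[(c)] this word is an alignment whenever $i\notin E$.
\end{itemize}
\end{prop}

\begin{proof}
For $0\le\ell\le L$, call a nonempty $M\subset H$ \emph{$\ell$-large} if it is contained in an $\ell$-cell and
\[
|M|\,(8m)^{|E(M)|}\ge N_\ell\,2^{-rm-3\ell}.
\]
Since $\ell\le m$, $|E(M)|\le m$, and $N_\ell\ge Q^m$, every $\ell$-large matching satisfies
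\begin{equation}\label{eq:size}
|M|\ge\Big(\frac{Q}{2^{r+6}m}\Big)^m\ge Q^{m/2}\ge4.
\end{equation}
By \eqref{eq:pierced}, it also satisfies $(Q/(8m))^{|E(M)|}\le2^{(r+3)m}$. As $Q/(8m)\ge\sqrt Q$, this yields
\begin{equation}\label{eq:few}
|E(M)|\le\frac{2(r+3)m}{\log Q}.
\end{equation}

Let $M_0$ consist of all edges of $H$ of the most frequent type. Then $M_0$ is $0$-large. Suppose that $\ell<L$ and that an $\ell$-large matching $M_\ell$ has been defined. Apply Lemma \ref{lem:spread} to it, and call the resulting sub-matching and edge $M'_\ell$ and $e_{\ell+1}$. By part (i), $M'_\ell$ is $\ell$-large. By part (ii) and \eqref{eq:size}, at least $|M'_\ell|/2$ edges of $M'_\ell\setminus\{e_{\ell+1}\}$ form an alignment with $e_{\ell+1}$ in every $\pi_i$ with $i\notin E(M'_\ell)$. Apply Lemma \ref{lem:classes} to these edges and to $e_{\ell+1}$, and let $M_{\ell+1}$ be the outcome. Then
\[
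|M_{\ell+1}|\ge\frac{|M'_\ell|}{8q^m},\qquad E(M_{\ell+1})\supset E(M'_\ell),\qquad N_{\ell+1}=\frac{N_\ell}{q^m},
\]
so $M_{\ell+1}$ is $(\ell+1)$-large.

Finally, put $M^*=M_L$ and $E=E(M_L)$. The bounds on $|M^*|$ and $|E|$ are \eqref{eq:size} and \eqref{eq:few}. Part (a) holds because all our edges belong to $M_0$, part (b) because $\{e_{\ell+1},\dots,e_L\}\cup M^*\subset M_\ell$, and part (c) because $E\supset E(M'_{\ell-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n$ be large and set
\[
\lambda=\log n,\qquad m=\left\lfloor\sqrt{\frac{\lambda\log\lambda}{128r(r+3)}}\right\rfloor,\qquad L=\lceil\lambda^{1/4}\rceil,\qquad Q=2^{\lfloor\lambda/(2m)\rfloor}.
\]
Since repetitions are allowed, it suffices to show that any $m$ permutations $\pi_1,\dots,\pi_m$ of $[n]$ induce fewer than $t$ permutations on some set of $rs$ vertices. The same is then true for each of its $k$-element subsets.

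The ratio $\lambda/m$ is of order $\sqrt{\lambda/\log\lambda}$, whereas $\log m=O(\log\lambda)$ and $L\log q=O(\lambda^{1/4}\log\lambda)$. Hence \eqref{eq:param} holds and $\log Q\ge\lambda/(4m)$. Proposition \ref{prop:key} supplies edges $e_1,\dots,e_L$ and a set $E$ with
\[
|E|\le\frac{8(r+3)m^2}{\lambda}\le\frac{\log\lambda}{16r}.
\]
Color each $e_\ell$ by the list of its words from part (b) for $i\in E$. There are at most $4^{r|E|}\le\lambda^{1/8}$ colors, so we can find $s$ edges of the same color. Let $X$ be their union.

We count the permutations induced on $X$. By (a), each $\pi_i$ orders all $s$ combs internally in the same way, and there are $2^{r-1}$ possibilities for this internal order. Together with the words formed by pairs of edges, it determines the permutation of $X$.

If $i\notin E$, then by (b) and (c) each of the $s$ edges lies entirely before, or entirely after, all those with larger indices. This leaves $2^{s-1}$ arrangements of the edges.

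If $i\in E$, then $w_i(e_\ell,e_{\ell'})$ is one and the same word for all selected indices $\ell<\ell'$. So the $s\ge3$ edges form a $P$-clique in $\pi_i$ for some pattern $P$. By Lemma \ref{lem:DGR}, there are at most $2\cdot3^{r-1}$ possibilities for the word. Two of them are alignments, and these lead to arrangements counted in the previous case.

Altogether, the number of permutations induced on $X$ is at most
\[
2^{r-1}\big(2^{s-1}+2\cdot3^{r-1}-2\big)=2^{r+s-2}+2^r(3^{r-1}-1)<t.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

For $r=2$ and $s=5$ the threshold in Theorem \ref{thm:lower} equals $40$. It thus remains to construct $O(\sqrt{\log n\log\log n})$ permutations which $48$-shatter every set of ten vertices. We build on the construction in \cite{GMT}, where lexicographic permutations are supplemented by four permutations for each coordinate, all of which read that coordinate first. We replace these four by a whole family of the Hajnal-Spencer kind.

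\subsection{Lexicographic permutations}\label{sec:lex}
Let $b$ and $D$ be integers with $bD\ge\log n$, let $\Sigma=\{0,1\}^b$, and identify $[n]$ with a subset of $\Sigma^D$. So a vertex is a sequence $x=(x_1,\dots,x_D)$ of $D$ \emph{blocks} of $b$ bits. A permutation $\tau$ of $[D]\times\Sigma$ defines a lexicographic permutation of the vertices: if $j$ is the first index with $x_j\ne y_j$, then $x$ precedes $y$ exactly when $(j,x_j)$ precedes $(j,y_j)$ in $\tau$. By Theorem~\ref{thm:spencer}, there are $O(b+\log D)$ permutations $\tau$ which induce all possible orders on every set of at most $18$ elements of $[D]\times\Sigma$. Let $\cL$ be the corresponding family of lexicographic permutations.

Next, let $W\subset\{0,1\}^{bD}$ be a set of $O(\log(bD))$ vectors which show all $16$ combinations of values on every four positions. A random set has this property (see \cite{KS}). For $j\in[D]$ and $w\in W$, define a permutation as follows. In every vertex move block $j$ to the front, add $w$ modulo $2$, and sort the resulting binary strings lexicographically. Let $\cQ_j$ be the family obtained as $w$ ranges over $W$.

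With $b=\lceil\sqrt{\log n\log\log n}\rceil$ and $D=\lceil(\log n)/b\rceil$, the family
\[
\cP=\cL\cup\cQ_1\cup\dots\cup\cQ_D
\]
has size $O(b+D\log(bD))=O(\sqrt{\log n\log\log n})$.

\subsection{Counting the induced permutations}
Fix a set $X$ of ten vertices. For $j\in[D]$, group the elements of $X$ according to their first $j-1$ blocks. A group is a \emph{node at level $j$} if the $j$-th blocks of its elements are not all equal. The set of pairs $(j,x_j)$, with $x$ in the node, is then its \emph{slice}. Level $j$ is \emph{repeated} if the slices of two different nodes at this level have at least two common elements. Level $1$ is never repeated.

\begin{lemma}\label{lem:disjoint}
Each family $\cQ_j$ induces at least $16$ permutations on $X$. If level $j$ is repeated, then none of them is induced by $\cL$ or by any $\cQ_i$ with $i<j$.
\end{lemma}

\begin{proof}
With block $j$ moved to the front, consider all bit positions at which two elements of $X$ differ for the first time. The ten elements are distinguished by their bits at these positions, so there are at least four such positions. Take four pairs of elements whose first differences are at distinct positions. By the choice of $W$, these pairs are ordered in all $16$ ways.

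If level $j$ is repeated, there are $x,y$ in one node and $x',y'$ in another with $x_j=x'_j\ne y_j=y'_j$. In every member of $\cQ_j$, one of the sets $\{x,x'\}$, $\{y,y'\}$ precedes the other. The members of $\cL$ and of $\cQ_i$, $i<j$, read the first $j-1$ blocks before all other blocks, so there one of the sets $\{x,y\}$, $\{x',y'\}$ precedes the other. No permutation does both.
\end{proof}

Let $G$ be the union of the complete graphs on all slices, and write $a(\cdot)$ for the number of acyclic orientations of a graph. Let $n_j$ be the number of distinct sequences $(x_1,\dots,x_j)$ with $x\in X$, so that $n_0=1$ and $n_D=10$. Then $\delta_j:=n_j-n_{j-1}$ is the sum of $|S|-1$ over the slices $S$ of all nodes at level $j$, and $\sum_j\delta_j=9$. In particular, $G$ has at most $18$ vertices. Hence every acyclic orientation of $G$ is realized by one of the permutations $\tau$ defining $\cL$. The orientation of each edge of $G$ decides the order of some two elements of $X$. Therefore
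\begin{equation}\label{eq:acyclic}
\cL\text{ induces at least $a(G)$ permutations on }X.
\end{equation}

\begin{lemma}\label{lem:orient}
A graph with at least $3$, $5$, or $9$ edges has, respectively, at least $6$, $16$, or $56$ acyclic orientations. A graph containing a forest with four edges has at least $16$.
\end{lemma}

\begin{proof}
Suppose that the graph has $u\ge1$ edges and that its largest forest has $p$ edges. List the vertices so that exactly $p$ of them have an earlier neighbor, and let these vertices have $d_1,\dots,d_p\ge1$ earlier neighbors. When a vertex with $d$ earlier neighbors is added, every acyclic orientation extends in at least $d+1$ ways, as one sees by inserting the vertex into a linear extension. Since $\sum d_i=u$, the number of acyclic orientations is at least
\[
\prod_{i=1}^p(d_i+1)\ge2^{p-1}(u-p+2).
\]
The right-hand side is nondecreasing in $u$ and, for $p\le u$, in $p$. It remains to note that $u\ge3$, $u\ge5$, and $u\ge9$ force $p\ge2$, $p\ge3$, and $p\ge4$, respectively, and that $u\ge p\geq4$ gives at least $16$.
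\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\cP$ induces at least $48$ permutations on $X$. If two levels $j<j'$ are repeated, then by Lemma \ref{lem:disjoint} the families $\cQ_1$, $\cQ_j$, and $\cQ_{j'}$ induce three disjoint sets of at least $16$ permutations each, and we are done.

At a level $i$ which is not repeated, the complete graphs on the slices are edge-disjoint, so together they have at least $\delta_i$ edges. Thus, if no level is repeated, then $G$ has at least nine edges, and we are done by \eqref{eq:acyclic} and Lemma \ref{lem:orient}.

Suppose, finally, that exactly one level $j$ is repeated. By Lemma \ref{lem:disjoint} and \eqref{eq:acyclic}, it is enough to prove that $a(G)\ge32$. Let $\sigma$ be the size of a largest slice at level $j$, and let $G'$ be the part of $G$ coming from the other levels. Different levels use disjoint sets of vertices, so $a(G)\ge\sigma!\,a(G')$. Moreover, $G'$ has at least $9-\delta_j$ edges, and $n_j\le\sigma n_{j-1}$ implies that $\delta_j\le10(1-1/\sigma)$.

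If $\sigma\ge4$, then $a(G)\ge24\cdot2$, since $n_{j-1}\ge2$ and so $G'$ has an edge. If $\sigma=3$, then $\delta_j\le6$, and Lemma \ref{lem:orient} gives $a(G)\ge6\cdot6$. If $\sigma=2$ and $\delta_j\le4$, it gives $a(G)\ge2\cdot16$.

In the remaining case $\sigma=2$ and $\delta_j=5$, so $n_j=10$ and $n_{j-1}=5$. Every level $i<j$ then has at most two nodes, because three would give $n_i\ge6$. Their slices have at most one common element, so $G'$ contains a forest with $\delta_i$ edges at level $i$. These forests together have $n_{j-1}-1=4$ edges, and again $a(G)\ge2\cdot16$.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

Let $\cS$ be a $k$-property and let $\Pi$ be a set of permutations of a $(2k+2)$-element set $X$. Call $\Pi$ \emph{poor} if the elements of $X$ can be labeled $u_0,v_0,u_1,v_1,\dots,u_k,v_k$ in such a way that the following two conditions hold. Here a permutation is \emph{separating} if one of the sets $\{u_0,\dots,u_k\}$, $\{v_0,\dots,v_k\}$ precedes the other.
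\begin{itemize}
\item[(P1)] In every member of $\Pi$, either $u_\ell$ precedes $v_\ell$ for all $\ell$, or $v_\ell$ precedes $u_\ell$ for all $\ell$.
\item[(P2)] The set of permutations induced on $\{u_1,\dots,u_k\}$ by the separating members of $\Pi$ does not belong to $\cS$.
\end{itemize}
Let $\cS'$ consist of all sets which are not poor. Since $\cS$ is monotone, every subset of a poor set is poor. The empty set is poor, while the set of all permutations violates (P1) for every labeling. Hence $\cS'$ is a $(2k+2)$-property. As before, we write $\lambda=\log n$.

\subsection{Upper bound}
Let $\mathcal F$ be an $\cS$-mixing family of $f=f_{\cS}(n)$ permutations of $[n]$. We have $f\ge1$ and, by Theorem \ref{thm:spencer}, $f=O(\lambda)$. Use the setting of Subsection \ref{sec:lex} with
\[
b=\big\lceil\sqrt{\lambda f}\,\big\rceil\qquad\text{and}\qquad D=\big\lceil\sqrt{\lambda/f}\,\big\rceil.
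\]
For $j\in[D]$ and $\pi\in\mathcal F$, let $\pi^{(j)}$ be the permutation which sorts the vertices by their $j$-th block, in a fixed order on $\Sigma$, and breaks ties according to $\pi$. Together with $\cL$, these permutations form a family of size $O(b+\log D)+Df=O(\sqrt{\lambda f})$. We claim that it is $\cS'$-mixing.

Consider vertices $u_0,v_0,\dots,u_k,v_k$ for which (P1) holds. Let $j_\ell$ be the first block in which $u_\ell$ and $v_\ell$ differ, and let $\alpha_\ell$ and $\beta_\ell$ be their values in that block. If $(j_\ell,\alpha_\ell,\beta_\ell)\ne(j_0,\alpha_0,\beta_0)$, then the two requirements
\[
(j_0,\alpha_0)\text{ precedes }(j_0,\beta_0)\qquad\text{and}\qquad(j_\ell,\beta_\ell)\text{ precedes }(j_\ell,\alpha_\ell)
\]
are compatible, and some member of $\cL$ violates (P1). So all these triples are equal to one triple $(j,\alpha,\beta)$. But then, for every $\pi\in\mathcal F$, the permutation $\pi^{(j)}$ is separating and agrees with $\pi$ on $\{u_1,\dots,u_k\}$. As $\mathcal F$ is $\cS$-mixing and $\cS$ is monotone, (P2) fails. This proves the claim.

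\subsection{Lower bound}
Let $n$ be large and let $\pi_1,\dots,\pi_m$ be an $\cS'$-mixing family. We may assume that $1\le m\le\lambda/(20\log\lambda)$. Take $r=2$, $L=1$, $q=32m$, and $Q=2^{\lfloor\lambda/(2m)\rfloor}$. Then $\log Q\ge\lambda/(4m)\ge5\log\lambda$, so $Q\ge(2^8m)^2$ and $(4qQ)^m\le Q^{2m}\le n$. Thus \eqref{eq:param} holds. Proposition \ref{prop:key} yields an ordered pair $e_1=(u_0,v_0)$, a matching $M^*$ of further ordered pairs, and a set $E\subset[m]$, where
\[
|M^*|\ge Q^{m/2}\ge n^{1/8}\qquad\text{and}\qquad|E|\le\frac{10m}{\log Q}\le\frac{40m^2}{\lambda}.
\]

Let $U$ consist of the first entries of $\lceil n^{1/8}\rceil$ pairs from $M^*$. We claim that the permutations $\pi_i$, $i\in E$, restricted to $U$, form an $\cS$-mixing family. If not, there are pairs $(u_1,v_1),\dots,(u_k,v_k)\in M^*$ such that the set of permutations which these $\pi_i$ induce on $\{u_1,\dots,u_k\}$ is not in $\cS$. By part (a) of Proposition \ref{prop:key}, the vertices $u_0,v_0,\dots,u_k,v_k$ satisfy (P1). By part (c), if $i\notin E$, then $\{u_0,v_0\}$ and $\{u_1,v_1\}$ form an alignment in $\pi_i$, so $\pi_i$ is not separating. Since $\cS$ is monotone, (P2) holds as well. This contradicts the assumption that our family is $\cS'$-mixing.

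It follows that $f_{\cS}(\lceil n^{1/8}\rceil)\le|E|\le40m^2/\lambda$, which is the required bound on $m$. \qed

\section{Final remarks}

\subsection{The range of the fifth regime}
Our results do not complete the classification of the functions $f_k(n,t)$. For $k=10$, Theorem \ref{thm:GMT} gives the order $\sqrt{\log n}$ for $17\le t\le20$, and Theorem \ref{thm:main} gives the order $\sqrt{\log n\log\log n}$ for $41\le t\le48$. We have not located the transition between the two.

Of the $40$ permutations allowed by our lower bound, $32$ come from alignments, four from the pattern $ABAB$, and four from the pattern $ABBA$. Avoiding the last four would be a natural way to reach smaller values of $k$. By Theorem \ref{thm:GMT}, the new regime does not occur for $k=4$.

\subsection{Open questions}
The first problem asks how common the fifth regime is.

\begin{prob}
Is there, for every $k\ge5$, a value of $t$ with $f_k(n,t)=\Theta(\sqrt{\log n\log\log n})$?
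\end{prob}

The properties behind Corollary \ref{cor:infinite} depend on which permutations are induced, and not only on their number.

\begin{prob}
Do the functions $f_k(n,t)$ have infinitely many different orders of magnitude?
\end{prob}

Finally, the exponents in Corollary \ref{cor:infinite} accumulate only at $1$.

\begin{prob}
For which $\alpha$ is there a $k$-property $\cS$ with $f_{\cS}(n)=(\log n)^{\alpha+o(1)}$? Are these values dense in $[1/2,1]$?
\end{prob}

\end{document}
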